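\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\End{\operatorname{End}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Rad{\operatorname{Rad}}
\newcommand\im{\operatorname{im}}
\newcommand\id{\operatorname{id}}
\newcommand\op{\mathrm{op}}
\newcommand\K{\Bbbk}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbf{F}}
\newcommand\fVect{\mathbf{fVect}}
\newcommand\gpS{\mathfrak{S}}

\title[Indecomposable decomposition of spaces of Jacobi diagrams]
{A short proof of the indecomposable decomposition of spaces of Jacobi diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katada decomposed the $\Aut(F_n)$-module $A_d(n)$ of Jacobi diagrams of degree $d$ on $n$ arcs into two summands. For $n\geq 2d$, she proved that the summands are indecomposable and determined the radical filtration. We derive these theorems, in the same range, directly from the STU relation. The main point is that $A_d(n)$ is generated by one chord diagram, and that its symmetries and the 4T relation confine its image under an endomorphism to a two-dimensional space. No decomposition into irreducible representations is computed.
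\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Kontsevich integral takes its values in spaces of \emph{Jacobi diagrams} \cite{Kontsevich,BN}. We write $A_d(n)$ for the space of Jacobi diagrams of degree $d$ on $n$ oriented arcs, over a field $\K$ of characteristic $0$. Using the category of Jacobi diagrams in handlebodies of Habiro and Massuyeau \cite{HM}, Katada \cite{K1} made these spaces into a contravariant functor $A_d$ on finitely generated free groups. In particular, $A_d(n)$ is a right module over the \emph{automorphism group} $\Aut(F_n)$ of the free group $F_n$.

Katada found an indecomposable decomposition of this module for $d=2$ in \cite{K1}, and for all $d$ and $n\geq 2d$ in \cite{K2}. The proof in \cite{K2} computes the action of IA-automorphisms on the associated graded space of $A_d(n)$, and decomposes the two top layers by plethysm and the Littlewood--Richardson rule. It then shows that a certain bipartite graph of partitions is connected, and uses Young symmetrizers to show that each edge carries a nonzero map. Vespa \cite{Vespa} reproved the direct sum decomposition by the theory of polynomial functors. We know of no other proof of the indecomposability for general $d$.

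Our purpose is to replace this analysis by a short computation of the endomorphisms of $A_d(n)$. From the papers above we need only the definition of the functor $A_d$.

\subsection{The $\Aut(F_n)$-module structure of $A_d(n)$}
Fix $d\geq 1$. Let $c\in A_d(2d)$ consist of $d$ chords, the $i$-th of which joins the arcs $2i-1$ and $2i$. The symmetric group $\gpS_{2d}$ permutes the arcs, and we put
$$P=\sum_{\sigma\in\gpS_{2d}}c\cdot\sigma,\qquad Q=c-c\cdot(2\;3),$$
with $Q=0$ if $d=1$. Up to renumbering the arcs, these are the elements $P$ and $Q$ of \cite{K2}. They generate subfunctors $A_dP$ and $A_dQ$ of $A_d$. The following statement contains \cite[Theorems 8.2 and 8.9]{K2}.

\begin{theorem}[see Theorems \ref{direct} and \ref{indec}]\label{intro1}
For every $n$, we have $A_d(n)=A_dP(n)\oplus A_dQ(n)$. If $n\geq 2d$, then every $\Aut(F_n)$-endomorphism of either summand is a scalar. Hence, for $n\geq 2d$, the module $A_dP(n)$ is indecomposable, and so is $A_dQ(n)$ when $d\geq2$.
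\end{theorem}

Here is the idea. The diagram $c$ generates $A_d(n)$, so an endomorphism $\varphi$ is determined by $\varphi(c)$. Inverting generators of $F_n$ shows that $\varphi(c)$ is a combination of perfect matchings of $2d$ arcs. The 4T relation shows that all matchings containing the chord $\{2,3\}$ have the same coefficient. Up to a symmetry of $c$, every matching other than $c$ contains this chord. So only two coefficients remain.

Let $A_{d,k}(n)$ be the span of the diagrams with at least $k$ trivalent vertices. The same tools give \cite[Theorem 8.6]{K2}, although our proof of Theorem \ref{intro1} does not depend on it.

\begin{theorem}[see Theorem \ref{radical}]
If $n\geq 2d$, then $\Rad(A_{d,k}(n))=A_{d,k+1}(n)$ for all $k\geq0$.
\end{theorem}

Since inner automorphisms act trivially \cite[Theorem 5.1]{K1}, both theorems can also be read as statements about $\Out(F_n)$. We do not treat the additional results of \cite{K2} that are special to $d=3,4$.

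Two ingredients are adapted from \cite{K2}: the averaging idempotent comes from the proof of Theorem 8.2 there, and the opening of a trivalent vertex onto an unused arc comes from the proof of Proposition 7.8. Diagrams with at most one leg on each arc, together with the operation of fusing two legs, are an elementary counterpart of the modules over the Lie PROP used by Powell \cite{Powell} and Vespa \cite{Vespa}. The new step is Proposition \ref{key}.

\subsection{The functor $A_d$}
Let $\F$ be the category of finitely generated free groups and $\fVect$ that of filtered vector spaces. We also recover \cite[Theorem 10.1 and Proposition 10.2]{K2}.

\begin{theorem}[see Theorem \ref{functor}]
For $d\geq2$, the functor $A_d:\F^{\op}\to\fVect$ is the direct sum of the indecomposable functors $A_dP$ and $A_dQ$.
\end{theorem}

\subsection{Organization of the paper}
Section \ref{s2} contains the definitions. In Section \ref{s3}, we let elementary automorphisms act on diagrams. Sections \ref{s4} and \ref{s5} treat the module $A_d(n)$ and the functor $A_d$, respectively. Appendix \ref{sA}, which is not needed for the theorems above, applies the same argument to a conjecture from \cite{K3}.

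\section{Preliminaries}\label{s2}
This section recalls the space $A_d(n)$ and the functor $A_d$ in combinatorial terms. We write $[n]=\{1,\dots,n\}$ and $F_n=\langle x_1,\dots,x_n\rangle$.

\subsection{Jacobi diagrams}
A \emph{Jacobi diagram} on $n$ arcs is a finite uni-trivalent graph, with a cyclic order at each trivalent vertex, whose univalent vertices (\emph{legs}) are placed on the arcs. Each connected component must have a leg, and only the order of the legs along each arc matters. The \emph{degree} is half the number of vertices. The finite-dimensional space $A_d(n)$ is spanned by the diagrams of degree $d$, subject to the \emph{STU relations}
$$S=T-U.$$
Here $T$ has two consecutive legs on an arc, $U$ is obtained by exchanging them, and $S$ is obtained by fusing them into a trivalent vertex whose third edge ends at a new leg in their place. The cyclic order at the new vertex is determined by the order of the two legs in $T$, and is reversed when $T$ and $U$ change roles. Thus reversing the cyclic order at a vertex adjacent to a leg changes the sign of a diagram.

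A diagram with a trivalent vertex has one adjacent to a leg, so it is the term $S$ of an STU relation. By induction, $A_d(n)$ is spanned by \emph{chord diagrams}, that is, by diagrams without trivalent vertices.

\subsection{The functor $A_d$}\label{rule}
A homomorphism $f:F_n\to F_m$ induces a linear map $A_d(m)\to A_d(n)$, written $D\mapsto D\cdot f$, and we have $(D\cdot f)\cdot g=D\cdot(fg)$. The definition in \cite[Sections 2.2 and 3.2]{K1} reads as follows. For $j\in[n]$, divide the $j$-th new arc into segments, labelled in order by the letters of the word $f(x_j)$. Then $D\cdot f$ is the sum over all ways of moving, for every $i$, each leg on the $i$-th old arc to a segment labelled $x_i$ or $x_i^{-1}$. The legs moved to a segment $x_i$ keep their order. Those moved to a segment $x_i^{-1}$ take the reverse order, and each contributes a factor $-1$.

The underlying graph is never changed, so the filtration by the subspaces $A_{d,k}(n)$ is preserved. For $X\in A_d(m)$, the subfunctor $A_dX$ generated by $X$ is given by
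$$A_dX(n)=\operatorname{Span}_{\K}\{X\cdot f\mid f:F_n\to F_m\}.$$

\begin{lemma}[cf.\ {\cite[Lemma 5.16]{HM}}]\label{cyclicfunctor}
The functor $A_d$ is generated by $c$.
\end{lemma}
\begin{proof}
Number the legs of a chord diagram $D$ so that its chords are the pairs $\{2i-1,2i\}$. Let $f(x_j)=x_{l_1}\cdots x_{l_r}$, where $l_1,\dots,l_r$ are the legs along the $j$-th arc. Then $D=c\cdot f$.
\end{proof}

\section{Action of elementary automorphisms on $A_d(n)$}\label{s3}
In this section, we record four special cases of the above rule and prove two lemmas on diagrams with at most one leg on each arc.

\subsection{Elementary automorphisms}
We regard $\gpS_n$ as the subgroup of $\Aut(F_n)$ that permutes the generators. For $i\neq j$, consider the automorphisms
$$\iota_i:x_i\mapsto x_i^{-1},\qquad \rho_{ij}:x_i\mapsto x_ix_j,\qquad \lambda_{ij}:x_i\mapsto x_jx_i,$$
which fix the other generators, and put $\beta_{ij}=\rho_{ij}-\lambda_{ij}\in\K\Aut(F_n)$. For a diagram $D$, Section \ref{rule} gives the following.
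\begin{enumerate}
\item[(E1)] The group $\gpS_n$ acts by permuting the arcs.
\item[(E2)] We have $D\cdot\iota_i=D$ if arc $i$ is empty, and $D\cdot\iota_i=-D$ if it carries exactly one leg.
\item[(E3)] If arc $j$ carries exactly one leg, then $D\cdot(\rho_{ij}-1)$ is obtained by moving this leg to the last position on arc $i$, and $D\cdot(\lambda_{ij}-1)$ by moving it to the first position.
\item[(E4)] If arcs $i$ and $j$ carry exactly one leg each, then $D\cdot\beta_{ij}$ is obtained by fusing these legs into a trivalent vertex with a new leg on arc $i$.
\end{enumerate}
Indeed, in (E3) the leg either stays on arc $j$ or moves to the segment $x_j$ of arc $i$, and (E4) follows from (E3) and the STU relation.

\subsection{Separated diagrams}
Call a diagram \emph{separated} if each arc carries at most one leg. For $n\geq 2d$, a \emph{matching} is a separated chord diagram with its legs on the arcs $1,\dots,2d$. We identify it with a partition of $[2d]$ into pairs. By adding empty arcs, we regard $c$ as a matching in $A_d(n)$.

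\begin{lemma}\label{spread}
A diagram in $A_d(n)$ with at most $n$ legs lies in the $\Aut(F_n)$-submodule generated by a separated diagram with the same underlying graph. In particular, $c$ generates the $\Aut(F_n)$-module $A_d(n)$ if $n\geq 2d$.
\end{lemma}
\begin{proof}
If an arc $i$ of such a diagram $D$ carries two or more legs, then some arc $j$ is empty. Let $D'$ be obtained by moving the last leg of arc $i$ to arc $j$. Then $D=D'\cdot(\rho_{ij}-1)$ by (E3), and $D'$ has fewer empty arcs. The first claim follows by induction. The second follows because the separated chord diagrams form the $\gpS_n$-orbit of $c$.
\end{proof}

A \emph{tripod} is a trivalent vertex joined to three legs. A \emph{tripod diagram} is a separated diagram $Y$ consisting of one tripod and $d-2$ chords. Reversing the cyclic order gives another tripod diagram $\bar Y$, which equals $-Y$ in $A_d(n)$. The next lemma is a special case of the PBW theorem for Jacobi diagrams \cite{BN,BNsl}, but it is easily proved directly.

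\begin{lemma}\label{independent}
The matchings are linearly independent in $A_d(n)$. For each tripod diagram $Y$, there is a linear form $w_Y$ on $A_d(n)$ with $w_Y(Y)=1$ that vanishes on all tripod diagrams other than $Y$ and $\bar Y$.
\end{lemma}
\begin{proof}
No matching occurs in an STU relation, which proves the first claim.

The three legs of the tripod of $Y$ give relations $Y=T_r-U_r$ for $r=1,2,3$, involving six distinct chord diagrams. Put
$$w_Y(Y)=1,\quad w_Y(\bar Y)=-1,\quad w_Y(T_r)=\tfrac12,\quad w_Y(U_r)=-\tfrac12,$$
and let $w_Y$ vanish on all other diagrams. The diagrams $Y$ and $\bar Y$ have no consecutive legs, while each $T_r$ or $U_r$ has exactly one pair of consecutive legs and no trivalent vertex. So the only STU relations involving any of these eight diagrams are $Y=T_r-U_r$ and $\bar Y=U_r-T_r$, and $w_Y$ respects them.
\end{proof}

\section{The $\Aut(F_n)$-module structure of $A_d(n)$}\label{s4}
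We now prove the first two theorems of the introduction. Let $W\subset\gpS_{2d}$ be the stabilizer of $c$. It can permute the chords of $c$ arbitrarily and exchange the ends of any chord. Therefore,
\begin{equation}\label{transitive}
\text{each pair in $[2d]$ that is not a chord of $c$ is $W$-equivalent to $\{2,3\}$.}
\end{equation}

\subsection{The direct decomposition}

\begin{theorem}\label{direct}
We have $A_d=A_dP\oplus A_dQ$ as functors from $\F^{\op}$ to $\fVect$. In particular, $A_d(n)=A_dP(n)\oplus A_dQ(n)$ as $\Aut(F_n)$-modules for every $n$.
\end{theorem}
\begin{proof}
For a chord diagram $D$, let $e(D)$ be the average of the chord diagrams obtained by keeping the $2d$ legs in place and pairing them in all possible ways. Put $e(D)=0$ if $D$ has a trivalent vertex. In any STU relation we have $e(S)=0$ and $e(T)=e(U)$. Hence $e$ is a well-defined idempotent on $A_d(n)$, and it preserves the filtration. The rule of Section \ref{rule} moves legs regardless of how they are joined, so $e$ is a natural transformation. Thus $A_d=\im e\oplus\ker e$. By Lemma \ref{cyclicfunctor}, $\im e$ is generated by $e(c)=P/(2d)!$, and $\ker e$ by $c-e(c)$.

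Since $e(Q)=0$, it remains to show that $c-e(c)\in A_dQ(2d)$. This is clear for $d=1$. For $d\geq2$, the class of $c$ modulo $A_dQ(2d)$ is fixed by $W$ and by $(2\;3)$. By \eqref{transitive}, it is fixed by every transposition, and hence by $\gpS_{2d}$. So it equals the class of $e(c)$.
\end{proof}

\subsection{The radical filtration}
The \emph{radical} $\Rad(M)$ of a module $M$ is the intersection of its maximal submodules.

\begin{theorem}\label{radical}
If $k\geq0$ and $n\geq 2d-k$, then $\Rad(A_{d,k}(n))=A_{d,k+1}(n)$.
\end{theorem}
\begin{proof}
Let $V=\K^n$, with basis $v_1,\dots,v_n$. The group $\Aut(F_n)$ acts on $V$ through its quotient $\GL(n;\Z)$ by $v_i\cdot f=\sum_j m_{ij}v_j$, where $m_{ij}$ is the exponent sum of $x_i$ in $f(x_j)$. Each $V^{\otimes r}$ is semisimple. Indeed, over $\Q$ the orthogonal complement of a submodule is a submodule, because $\GL(n;\Z)$ is closed under transposition, and field extensions in characteristic $0$ preserve semisimplicity.

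In the layer $A_{d,l}(n)/A_{d,l+1}(n)$, the order of the legs on an arc is irrelevant by the STU relation. Hence each vertex-oriented graph with $l$ trivalent vertices and $r=2d-l$ numbered legs, each component having a leg, defines a map from $V^{\otimes r}$ to this layer: send $v_{i_1}\otimes\dots\otimes v_{i_r}$ to the diagram with its legs on the arcs $i_1,\dots,i_r$. These maps are equivariant by Section \ref{rule}, and their images span the layer. So every layer is semisimple, and $\Rad(A_{d,k}(n))\subset A_{d,k+1}(n)$.

The automorphisms $\rho_{ij}$ and $\lambda_{ij}$ agree on $V$. Thus $\beta_{ij}$ annihilates every layer, and hence every simple subquotient of $A_d(n)$. It follows that
$$A_{d,k}(n)\cdot\beta_{ij}\subset\Rad(A_{d,k}(n)).$$
A diagram with at least $k+1$ trivalent vertices has fewer than $n$ legs. By Lemma \ref{spread}, it now suffices to show that each separated diagram $D$ of this kind lies in the radical. Choose an empty arc $j$, and an arc $i$ whose leg is adjacent to a trivalent vertex. Delete this leg, this vertex and the edge between them, and put the two loose ends on the arcs $i$ and $j$. By (E4), one of the two ways of doing so gives $D'\in A_{d,k}(n)$ with $D=D'\cdot\beta_{ij}$.
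\end{proof}

\subsection{Indecomposability of the summands}
Let $e$ be the projection onto $A_dP$ constructed in the proof of Theorem \ref{direct}.

\begin{proposition}\label{key}
If $n\geq 2d$, then every $\Aut(F_n)$-endomorphism $\varphi$ of $A_d(n)$ is a linear combination of $\id$ and $e$.
\end{proposition}
\begin{proof}
Put $u=\varphi(c)$. By Lemma \ref{spread}, it suffices to show that $u\in\K c+\K e(c)$. Note that any element of $\K\Aut(F_n)$ that fixes or annihilates $c$ does the same to $u$.

\smallskip
\emph{Step 1: $u$ is a combination of matchings.}
Consider the product of commuting elements $\pi=\prod_{i=1}^{2d}\frac12(1-\iota_i)$. By (E2), it fixes each matching and annihilates each diagram in which one of the first $2d$ arcs is empty. Every diagram is of one of these two kinds, since it has only $2d$ vertices. Hence
$$u=u\cdot\pi=\sum_M a_MM,$$
where $M$ runs over the matchings. This settles the case $d=1$, so let $d\geq2$.

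\smallskip
\emph{Step 2: the matchings that contain $\{2,3\}$ have a common coefficient $a$.}
Fix $j$ with $4\leq j\leq 2d$, and write $N(i)$ for the partner of $i$ in a matching $N$. If $N(1)=j$, then $N\cdot\beta_{1j}=0$ by (E3). Otherwise, by (E4), $N\cdot\beta_{1j}$ is a tripod diagram. Its tripod lies on the arcs $1$, $N(1)$, $N(j)$, and its chords are the remaining chords of $N$. Up to the cyclic order, this diagram arises from exactly two matchings, $N$ and $N\cdot(1\;j)$, and they give opposite cyclic orders.

The tripod of $c\cdot\beta_{1j}$ has legs on the arcs $1$ and $2$, so exchanging these arcs reverses its cyclic order. This gives the 4T relation $c\cdot\beta_{1j}+c\cdot\beta_{1j}\cdot(1\;2)=0$. Therefore,
\begin{equation}\label{fourterm}
\sum_N a_N\,N\cdot\beta_{1j}+\sum_N a_N\,N\cdot\beta_{1j}\cdot(1\;2)=0.
\end{equation}

Let $M$ be a matching that contains $\{2,3\}$. We claim that
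\begin{equation}\label{swap}
a_M=a_{M\cdot(1\;j)}.
\end{equation}
This is trivial if $M(1)=j$. Otherwise, put $Y=M\cdot\beta_{1j}$ and apply the form $w_Y$ of Lemma \ref{independent} to \eqref{fourterm}. The first sum gives $a_M-a_{M\cdot(1\;j)}$. Every tripod in the second sum has a leg on arc $2$, whereas the tripod of $Y$ does not, since $M(2)\notin\{1,j\}$. So the second sum gives $0$, and \eqref{swap} follows.

The transpositions $(1\;j)$ with $4\leq j\leq 2d$ generate the symmetric group of $[2d]\setminus\{2,3\}$. This group acts transitively on the matchings that contain $\{2,3\}$, which completes Step 2.

\smallskip
\emph{Step 3: $a_M=a$ for all $M\neq c$.}
Since $W$ fixes $u$ and the matchings are linearly independent, $a_M$ depends only on the $W$-orbit of $M$. A matching $M\neq c$ has a chord that is not a chord of $c$. By \eqref{transitive}, its orbit has a member that contains $\{2,3\}$, so $a_M=a$.

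\smallskip
We conclude that $u=(a_c-a)c+a\sum_M M\in\K c+\K e(c)$.
\end{proof}

\begin{theorem}\label{indec}
Let $n\geq 2d$. Every $\Aut(F_n)$-endomorphism of $A_dP(n)$ or of $A_dQ(n)$ is a scalar. The module $A_dP(n)$ is indecomposable, and so is $A_dQ(n)$ when $d\geq2$.
\end{theorem}
\begin{proof}
Extend an endomorphism of one summand by zero on the other. By Proposition \ref{key}, the extension is a combination of $\id$ and $e$, so it is a scalar on each summand. In particular, neither summand has a nontrivial idempotent endomorphism. The summands contain $e(c)$ and $c-e(c)$, respectively. By Lemma \ref{independent}, the first element is nonzero, and so is the second when $d\geq2$.
\end{proof}

\section{Indecomposable decomposition of the functor $A_d$}\label{s5}
We obtain the result for the functor by evaluating at $F_{2d}$.

\begin{theorem}\label{functor}
For $d\geq 2$, both summands of $A_d=A_dP\oplus A_dQ$ are indecomposable in $\fVect^{\F^{\op}}$, and $\End(A_d)\cong\K\times\K$.
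\end{theorem}
\begin{proof}
By Proposition \ref{key} with $n=2d$, a natural endomorphism of $A_d$ agrees on $c$ with a combination of $\id$ and $e$. By Lemma \ref{cyclicfunctor}, it equals this combination. We conclude as in the proof of Theorem \ref{indec}.
\end{proof}

\appendix
\section{Jacobi diagrams with a marked vertex}\label{sA}
Here we consider the functor $A_d^L=\mathbf{A}^L_d(L,H^{\otimes-})$ of \cite{K3}, where $\mathbf{A}^L$ is the category defined in \cite[Section 4.2]{K2}. The diagrams spanning $A^L_d(n)$ have $2d+2$ vertices. One of them is a marked univalent vertex $*$, which lies on no arc and is not counted as a leg. Each component has a leg, the relations are STU, AS and IHX, and homomorphisms act by the rule of Section \ref{rule}.

Katada \cite[Section 1.2]{K3} gives a decomposition $A_d^L=A_d^LP\oplus A_d^LQ$ of functors, in which $A^L_dP$ is the $(2d+1)$-st symmetric power of the functor $F\mapsto\operatorname{Hom}(F,\K)$. The first half of the conjecture stated there is the following.

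\begin{proposition}
For $d\geq2$, the functor $A_d^LQ$ is indecomposable.
\end{proposition}
\begin{proof}
Put $n=2d+1$. By a matching we now mean a partition of $[n]\cup\{*\}$ into pairs, and we let $c'$ be $c$ together with the chord $\{n,*\}$. As in Lemma \ref{cyclicfunctor}, $c'$ generates $A_d^L$. Lemma \ref{independent} remains valid when tripods may end at $*$. Such a tripod gives two STU relations instead of three, and $w_Y$ also respects AS and IHX. In particular $c'\cdot\beta_{13}\neq0$. Since $\beta_{13}$ annihilates $A^L_dP(n)$, we have $A_d^LQ\neq0$.

Let $\varphi$ be an endomorphism of $A_d^L$. Step 1 of the proof of Proposition \ref{key}, with all $n$ arcs, gives $\varphi(c')=\sum_M a_MM$. The coefficients are constant on $W$-orbits, since $W$ fixes $c'$. For $3\leq j\leq n$, the tripod of $c'\cdot\beta_{1j}$ has legs on the arcs $1$ and $2$, so \eqref{fourterm} holds. Let $b\in\{3,*\}$. As in Step 2, we obtain \eqref{swap} whenever $M(2)=b$ and $j\in[n]\setminus\{1,2,b\}$. The symmetric group of $[n]\setminus\{2,b\}$ is transitive on the matchings that contain $\{2,b\}$, so these have a common coefficient $a^{(b)}$.

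If $M$ does not contain $\{n,*\}$, then it is $W$-equivalent to a matching containing $\{2,*\}$, so $a_M=a^{(*)}$. If $M\neq c'$ contains $\{n,*\}$, then $a_M=a^{(3)}$ by \eqref{transitive}. A matching that contains both $\{2,3\}$ and $\{1,*\}$ shows that $a^{(3)}=a^{(*)}$. Hence $\varphi(c')\in\K c'+\K\sum_MM$, and $\dim\End(A^L_d)\leq2$. Each of the two nonzero summands therefore has only scalar endomorphisms.
\end{proof}

\end{document}
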